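\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\acl}{\operatorname{acl}}
\newcommand{\dcl}{\operatorname{dcl}}
\newcommand{\dpr}{\operatorname{dp-rk}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\ob}[1]{\overline{#1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title[Tame topology in finite dp-rank]{A canonical tame topology on ordered Abelian groups and fields of finite dp-rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

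\begin{abstract}
We prove that every sufficiently saturated expansion of a densely ordered Abelian group of finite dp-rank carries a canonical non-discrete refinement of the order topology, generated by cosets of type-definable subgroups, in which definable sets are tame. The group becomes a manifold of finite dimension, definable sets in any number of variables are constructible, and definable functions into a small interval are continuous on a dense open set (Theorem~\ref{main}). The proof applies to any group of finite dp-rank with a definable non-discrete Hausdorff group topology. It follows that in a definably complete group, a dense-codense set can only occur together with a dense-codense subgroup (Theorem~\ref{dense_subgroup}). It also follows that a definable set in an unstable field of finite dp-rank has full dp-rank exactly when it has interior in Johnson's canonical topology (Theorem~\ref{fields}). The last section computes the topology in several examples and shows that the main theorem fails for groups of burden $1$.
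\end{abstract}

\maketitle

\section{Introduction}

This article is about the topology of definable sets, in any number of variables, in expansions of densely ordered Abelian groups (OAGs) of finite dp-rank. Two structures of dp-rank $2$ show what can go wrong. In $\mc{R}_1 = \langle \R; <, +, \Q\rangle$, the set $\Q$ is dense and codense. In $\mc{R}_2$, the ordered field $\R((t^{1/2}))$ with a predicate for $\R((t))$, the subfield is \emph{Cantor-like}: it is nonempty, closed and nowhere dense, and none of its points is isolated. Neither set is really wild. The first is a subgroup which the order topology fails to make open, and the second is a coordinate axis in a plane.

Nothing of the kind happens in a divisible OAG of dp-rank $1$, where every infinite definable unary set has interior by theorems of Goodrick \cite{G} and Simon \cite{S}. Starting from this property, Simon and Walsberg \cite{SW} developed a tame topology which includes generic continuity of definable functions and constructibility of definable sets. Dolich and Goodrick raised the problem of extending that theory to finite dp-rank in the introduction of \cite{DG}. In \cite{DGtop} they showed that a divisible OAG of dp-rank $2$ which defines an infinite discrete set defines no dense-codense set and no Cantor-like set. In the same article they extracted a type-definable subgroup from a dense set, under hypotheses which include that the set has only finitely many germs up to translation.

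Our aim is to show that the explanations given above for $\mc{R}_1$ and $\mc{R}_2$ work in every finite dp-rank, with no assumption of divisibility or definable completeness. Let $\mc{R} = \langle R; <, +, \ldots\rangle$ be a sufficiently saturated densely ordered Abelian group of finite dp-rank. We construct a non-discrete group topology $\tau$ on $R$ which refines the order topology and has a basis at $0$ consisting of type-definable subgroups. With respect to $\tau$ we prove the following (Theorem~\ref{main}).

\begin{enumerate}
\item There are an integer $k \leq \dpr(R)$ and type-definable sets $P_1, \ldots, P_k \subseteq R$ such that addition is a homeomorphism from $P_1 \times \cdots \times P_k$ onto an open set. Every infinite relatively definable subset of $P_i$ has interior in $P_i$.

\item Every definable subset of $R^m$ has nowhere dense boundary.

\item Every definable function from $R^m$ into a sufficiently small interval is continuous on a dense open set. If no infinite discrete set is definable, this holds for all definable functions $R^m \to R$.

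\item Every definable subset of $R^m$ is a union of at most $2^{km}$ locally closed sets, each of which is locally the graph of a continuous map.
\end{enumerate}

Thus dense-codense and Cantor-like sets can appear for only two reasons: either $\tau$ is strictly finer than the order topology, as in $\mc{R}_1$, or $k \geq 2$, as in $\mc{R}_2$ (Corollary~\ref{visceral}). When $\mc{R}$ is definably complete, it is either locally o-minimal or has a type-definable subgroup which is dense and codense in a convex subgroup (Theorem~\ref{dense_subgroup}). In general $\tau$ has no uniformly definable basis, and we do not claim that the pieces in (4) are definable.

The order is used only to supply a definable topology, so we work with an arbitrary definable topological group. This has an application to fields. Johnson constructed a canonical topology on every unstable field of finite dp-rank \cite{J1,J2}. In dp-rank $1$ he showed that infinite definable sets have interior \cite{Jmin}. In higher rank he pointed out the analogous statement for sets of full dp-rank and proved a weaker version of it \cite[Section 5.1]{J2}. We prove the full statement, in any number of variables, together with generic continuity and constructibility (Theorem~\ref{fields}).

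The method owes much to \cite{J1}. Broad sets, coordinates given by sums, and neighborhoods given by difference sets all come from there, and Lemmas~\ref{alternation} and \ref{absorb} are modeled on Johnson's arguments. In particular, he showed that a broad set contains a product of infinite sets up to a negligible error \cite[Theorem 3.10]{J1}. The main new step is that in a topological group the error can be removed entirely, even for type-definable sets (Theorem~\ref{box}). This is done in Section 2. In Section 3 we construct $\tau$ and prove the main theorem, Section 4 draws the consequences for ordered groups and fields, and Section 5 contains the examples.

\subsection{Notation and basic definitions}

We work in a monster model $\mc{U}$ of a complete one-sorted theory $T$. It is $\kappa$-saturated and strongly $\kappa$-homogeneous for a regular cardinal $\kappa > |T|$, and \emph{small} means of size less than $\kappa$. The letters $A$, $B$, $C$ denote small sets of parameters. Definable sets may use parameters, and type-definable sets may use a small set of parameters. We identify a partial type with its set of realizations, so $\tp(a/A)$ is the orbit of $a$ under the automorphisms fixing $A$. We name small sets of constants whenever this is convenient.

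\begin{definition}
Let $X$ be type-definable over $A$. Then $\dpr(X) \geq r$ if there are $a \in X$ and $r$ sequences, mutually indiscernible over $A$, none of which is indiscernible over $Aa$. Equivalently, $X$ admits an ict-pattern of depth $r$. The dp-rank of $T$ is the dp-rank of $x = x$, where $x$ is a single variable.
\end{definition}

\begin{fact}[\cite{KOU}; see also {\cite[Chapter 4]{Guide}}]\label{dp}
Suppose that $T$ has finite dp-rank.
\begin{enumerate}
\item $T$ is NIP and every finite tuple has finite dp-rank. The dp-rank is additive on Cartesian products and positive on infinite sets. If $b \in \acl(Aa)$, then $\dpr(b/A) \leq \dpr(a/A)$.
\item Suppose that $\dpr(e/A) \leq r$. From any family of sequences which are mutually indiscernible over $A$, one can delete at most $r$ so that the rest are mutually indiscernible over $Ae$.
\end{enumerate}
\end{fact}

\begin{definition}
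A group topology on a definable group is \emph{definable} if some definable family of sets is a basis of neighborhoods of the identity.
\end{definition}

The order topology on an OAG is an example. By saturation, in a definable group topology the intersection of a small family of neighborhoods of the identity is again a neighborhood. Intersecting definable neighborhoods $V_n$ with $V_{n+1}^{-1}V_{n+1} \subseteq V_n$, we see that the open type-definable subgroups form a basis at the identity.

Other recent work on OAGs of higher rank describes the closed definable sets, mostly under definable completeness. See \cite{W} and \cite{AG} for the open core, and \cite{DGdiscrete} and \cite{F} for discrete sets. For structures in which all infinite definable unary sets have interior, called \emph{visceral}, see \cite{DGvisceral} and \cite{Jvisceral}.

\section{Broad sets in topological groups of finite dp-rank}

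The goal of this section is Theorem~\ref{box}, which says that a type-definable set containing large finite grids contains a product of infinite type-definable sets. The following hypotheses are in force here and in Section 3:

\begin{itemize}
\item $T$ has finite dp-rank;

\medskip

\item $G$ is a $\emptyset$-definable group, written multiplicatively and not necessarily Abelian;

\medskip

\item $\tau_0$ is a $\emptyset$-definable group topology on $G$ which is Hausdorff and not discrete.
\end{itemize}

Overlined letters denote finite tuples of elements of $G$.

\begin{definition}
A \emph{grid} is a product $S_1 \times \cdots \times S_m$ of countably infinite subsets of $G$. A \emph{box} is a product of infinite type-definable subsets of $G$. A type-definable set $X \subseteq G^m$ is \emph{broad} if it contains a grid. A tuple $\ob{c}$ is \emph{broad over $A$} if $\tp(\ob{c}/A)$ is broad.
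\end{definition}

\begin{remark}\label{basics}
We will use the following facts constantly.
\begin{enumerate}
\item By compactness, $X$ is broad as soon as it contains products of arbitrarily large finite sets. So a small directed intersection of broad sets is broad. By the product Ramsey theorem, a finite union of type-definable sets which are not broad is not broad.

\item Hence $\ob{c}$ is broad over $A$ if and only if every $A$-definable set containing it is broad. This is a type-definable condition on $\ob{c}$, and it is preserved under increasing unions of parameter sets. Every broad set which is type-definable over $A$ contains a tuple which is broad over $A$.

\item By Ramsey's theorem and compactness, $\ob{c}$ is broad over $A$ if and only if its coordinates lie on non-constant sequences, one for each coordinate, which are mutually indiscernible over $A$.

\item Suppose that $X \subseteq \tp(\ob{c}/A)$ is broad and type-definable over $Ae$. Choose $\ob{c}' \in X$ broad over $Ae$ and send it to $\ob{c}$ by an automorphism fixing $A$. Thus, on replacing $e$ by a conjugate, we may assume that $\ob{c}$ lies in $X$ and is broad over $Ae$. If $\ob{c}'v' \equiv_A \ob{c}v$, the automorphism can also be made to send $v'$ to $v$. We call this \emph{moving $e$}.
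\end{enumerate}
\end{remark}

\begin{lem}\label{survive}
Let $(\ob{c}_j)_{j \in J}$ be an infinite family of tuples such that every concatenation of finitely many of them is broad over $A$. For any finite tuple $e$, some $\ob{c}_j$ is broad over $Ae$.
\end{lem}

\begin{proof}
Take $N > \dpr(e/A)$ of the tuples, and choose sequences through all their coordinates as in Remark~\ref{basics}(3). By Fact~\ref{dp}(2) we can delete fewer than $N$ sequences so that the rest are mutually indiscernible over $Ae$. One of the $N$ tuples has lost none of its sequences.
\end{proof}

The next lemma is the usual maximal alternation argument, carried out relative to an ideal.

\begin{lem}\label{alternation}
Let $\mc{I}$ be an $A$-invariant ideal of definable subsets of $G$, and call a partial type \emph{wide} if it implies no formula in $\mc{I}$. Let $(b_j)_{j \in \Q}$ be an $A$-indiscernible sequence of finite tuples. Let $\pi(x,y)$ be a partial type over $A$ containing the formula $\varphi(x,y)$, and suppose that $\bigcup_j \pi(x,b_j)$ is wide. Then there are a nonempty open interval $J \subseteq \Q$, a finite tuple $e$, and a formula $\theta(x)$ over $Ae$ such that:
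\begin{enumerate}
\item all $b_j$ with $j \in J$ have the same type over $Ae$;
\item $\{\theta(x)\} \cup \bigcup_{j \in J} \pi(x,b_j)$ is wide; and
\item $\theta(x) \wedge \neg\varphi(x,b_j)$ is in $\mc{I}$ for every $j \in J$.
\end{enumerate}
\end{lem}

\begin{proof}
For finite $S \subseteq \Q$, put
\[\Sigma_S(x) = \{\neg\varphi(x,b_j) : j \in S\} \cup \bigcup_{j \notin S} \pi(x,b_j).\]
If $\Sigma_S$ is wide then it is consistent, so $|S|$ is bounded by the alternation number of $\varphi$. Choose $S$ maximal with $\Sigma_S$ wide, and choose $j_0 \notin S$. As $\Sigma_{S \cup \{j_0\}}$ is not wide, there is a finite conjunction $\theta$ of formulas from $\Sigma_S$, not involving $b_{j_0}$, such that $\theta(x) \wedge \neg\varphi(x,b_{j_0})$ is in $\mc{I}$. Let $e$ list the $b_j$ occurring in $\theta$. Let $J$ be an interval around $j_0$ which avoids their indices and avoids $S$. Then (1) holds by indiscernibility, (2) holds because $\Sigma_S$ is wide, and (3) follows from (1) and the invariance of $\mc{I}$.
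\end{proof}

Now we bring in the topology.

\begin{definition}
A definable set $D \subseteq G$ is \emph{crowded} if it has no infinite definable subset which is $\tau_0$-discrete.
\end{definition}

For ordered groups, part (1) of the next lemma is due to Dolich and Goodrick \cite[Section 2.2]{DG}, and we use their argument.

\begin{lem}\label{crowded}
\begin{enumerate}
\item Some definable $\tau_0$-neighborhood of $1$ is crowded.
\item Let $X$ be an infinite type-definable subset of a crowded set, and let $H$ be a $\tau_0$-open subgroup. Then some left coset of $H$ meets $X$ in an infinite set.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Suppose not. We show by induction on $r \geq 1$ that for every neighborhood $U$ of $1$, there are infinite definable sets $D_1, \ldots, D_r$ such that multiplication maps $D_1 \times \cdots \times D_r$ injectively into $U$. This is impossible for $r > \dpr(G)$.

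The case $r = 1$ is clear. For $r > 1$, choose a definable neighborhood $U'$ with $U'U' \subseteq U$, and an infinite discrete definable $D \subseteq U'$. Intersecting countably many neighborhoods, we find a definable neighborhood $V \subseteq U'$ such that
\[D_1 = \{d \in D : dVV^{-1} \cap D = \{d\}\}\]
is infinite. The sets $dV$ with $d \in D_1$ are pairwise disjoint. Now apply the induction hypothesis to $V$ to get $D_2, \ldots, D_r$.

(2) Let $X$ and the crowded set $D$ be defined over $A$, and pick $t \in X \setminus \acl(A)$. Each $A$-definable subset of $D$ has only finitely many isolated points, so $t$ is not one of them. Let $V \subseteq H$ be a definable neighborhood of $1$. Since $\tau_0$ is Hausdorff, $tV$ has infinite intersection with every $A$-definable set containing $X$. By compactness, $X \cap tV$ is infinite.
\end{proof}

One argument will be needed both for $\tau_0$ and for the topology of Section 3, so we isolate its hypotheses.

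\begin{definition}
A group topology on $G$ is \emph{admissible} if it satisfies the following conditions.
\begin{enumerate}[({A}1)]
\item The type-definable neighborhoods form a basis at $1$, and a small intersection of neighborhoods of $1$ is a neighborhood.
\item If $X$ is an infinite type-definable subset of a crowded set and $H$ is an open subgroup, then some left coset of $H$ meets $X$ in an infinite set.
\item If $\ob{c}$ is broad over $A$ and $V$ is a definable neighborhood of $1$, then there are $B \supseteq A$ and a neighborhood $V' \subseteq V$ of $1$ such that $\ob{c}$ is broad over $B$ and $V'$ is type-definable over $B$.
\end{enumerate}
\end{definition}

\begin{lem}\label{tau0}
The topology $\tau_0$ is admissible.
\end{lem}

\begin{proof}
Only (A3) remains to be checked. Write $V = V_v$, displaying the parameter. Take a grid in $\tp(\ob{c}/A)$, and for each of its points $\ob{c}'$ choose $v'$ with $\ob{c}'v' \equiv_A \ob{c}v$. There is a neighborhood $V'$, definable over a finite tuple $e$, which is contained in all of these countably many neighborhoods $V_{v'}$. Consider the set of all $\ob{c}'$ for which there is $v'$ with $\ob{c}'v' \equiv_A \ob{c}v$ and $V' \subseteq V_{v'}$. It is type-definable over $Ae$ and contains our grid. After moving $e$, the tuple $\ob{c}$ is broad over $Ae$ and $V' \subseteq V$.
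\end{proof}

The following lemma says that we can locate a point as accurately as we like without destroying broadness. It is a relative of the lemmas on generic neighborhoods in \cite{HHP} and \cite{Jvisceral}.

\begin{lem}\label{naming}
Fix an admissible topology on $G$. Suppose that $\ob{c} \in G^m$ is broad over $A$, and that $u \in \acl(A\ob{c})$ lies in an $A$-definable crowded set. For every neighborhood $O$ of $u$, there is $B \supseteq A$ such that $\ob{c}$ is broad over $B$ and $\tp(u/B) \subseteq O$.
\end{lem}

\begin{proof}
A type-definable neighborhood of $1$ is a small intersection of definable ones. So by (A1) and repeated use of (A3), the conclusion of (A3) holds for every neighborhood $V$ of $1$. Use this countably many times to enlarge $A$, keeping $\ob{c}$ broad, so that there are neighborhoods $V_n$ of $1$, type-definable over $A$, with $uV_0 \subseteq O$ and $V_{n+1}^{-1}V_{n+1} \subseteq V_n$. Then $H = \bigcap_n V_n$ is an open subgroup, type-definable over $A$, and $uH \subseteq O$.

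Call $u'$ a \emph{label} for $\ob{c}'$ if $\ob{c}'u' \equiv_A \ob{c}u$. We show by induction on $i \leq m$ that there is a grid $S_1 \times \cdots \times S_m$, with a label $u'$ chosen for each point, such that the coset $u'H$ does not depend on the first $i$ coordinates. For $i = 0$ this holds because $\ob{c}$ is broad over $A$.

Suppose that we have such a grid for $i-1$. Put $Y = \prod_{j \neq i} S_j$ and $A' = A \cup \bigcup_{j \neq i} S_j$. Consider the countable tuples $(t, (u_y)_{y \in Y})$ such that:
\begin{itemize}
\item $u_y$ is a label for the point obtained by inserting $t$ into $y$ in the $i$-th place; and
\item $u_yH$ does not depend on the first $i-1$ coordinates of $y$.
\end{itemize}
These conditions are type-definable over $A'$, and every $t \in S_i$ occurs in such a tuple. So we can fix one with $t \notin \acl(A')$. Note that each $u_y$ is in $\acl(A't)$.

For each $y \in Y$ in turn, we add an element of $u_yH$ to $A'$ while keeping $t \notin \acl(A')$. If $u_y \in \acl(A')$, we add $u_y$ itself. Otherwise (A2) gives $a$ such that $\tp(u_y/A') \cap aH$ is infinite. After moving $a$ over $A'$, we have $u_y \in aH$ and $u_y \notin \acl(A'a)$. Then $t \notin \acl(A'a)$, and we add $a$.

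When this is done, take countably many conjugates of $(t,(u_y)_y)$ over $A'$ with distinct first entries, and let these first entries form the new side $S_i$. The conjugation fixes every coset $u_yH$, so we have a labeled grid as required for $i$.

For $i = m$, all the labels lie in a single coset $aH$. Therefore the set of $\ob{c}'$ which have a label in $aH$ is broad. After moving $a$, the tuple $\ob{c}$ is broad over $B = Aa$ and $u \in aH$. Then $\tp(u/B) \subseteq aH = uH \subseteq O$.
\end{proof}

We can now prove the main result of the section.

\begin{thm}\label{box}
Suppose that $\ob{c} = (c_1, \ldots, c_m)$ is broad over $A$ and that each $c_i$ lies in an $A$-definable crowded set. Then there is $B \supseteq A$ such that $\ob{c}$ is broad over $B$ and
\[\tp(\ob{c}/B) = \tp(c_1/B) \times \cdots \times \tp(c_m/B).\]
In particular, every broad type-definable subset of a product of crowded sets contains a box.
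\end{thm}

\begin{proof}
We may assume that $m \geq 2$. Write $\ob{c} = (c_1, \ob{d})$ and $p(x,\ob{y}) = \tp(\ob{c}/A)$, and let $\varphi(x,\ob{y}) \in p$. We first find $B \supseteq A$ such that $\ob{c}$ is broad over $B$ and $\tp(c_1/B)$ implies $\varphi(x,\ob{d})$.

Choose non-constant sequences $(a_{i,j})_{j \in \Q}$ through the coordinates $c_i$, mutually indiscernible over $A$. Put $\ob{d}_j = (a_{2,j}, \ldots, a_{m,j})$. The sequence $(\ob{d}_j)$ is $A$-indiscernible. Every concatenation of finitely many $\ob{d}_j$ is broad over $A$, since their indices can be varied independently in disjoint intervals. Also $\bigcup_j p(x,\ob{d}_j)$ has infinitely many realizations, namely the elements of the first sequence.

Apply Lemma~\ref{alternation} to the ideal of finite sets. We get $J$, $e$, $\theta(x)$ and an integer $N$ such that:
\begin{itemize}
\item $\{\theta(x)\} \cup \bigcup_{j \in J} p(x,\ob{d}_j)$ has infinitely many realizations; and
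\item $\theta(x) \wedge \neg\varphi(x,\ob{d}_j)$ has exactly $N$ realizations for each $j \in J$.
\end{itemize}
Let $x_1, \ldots, x_L$ be distinct realizations of the first partial type. By Lemma~\ref{survive}, some $\ob{d}_j$ with $j \in J$ is broad over $Aex_1 \ldots x_L$. Since $L$ is arbitrary, the partial type
\[p(x,\ob{y}) \cup \{\theta(x),\ \exists^{=N} x'\, (\theta(x') \wedge \neg\varphi(x',\ob{y}))\}\]
is broad. After moving $e$, the tuple $\ob{c}$ realizes it and is broad over $Ae$.

Now $\theta(x) \wedge \neg\varphi(x,\ob{d})$ defines a finite set $F$, and $c_1 \notin F$. So $G \setminus F$ is a $\tau_0$-neighborhood of $c_1$. By Lemmas~\ref{tau0} and \ref{naming}, there is $B \supseteq Ae$ such that $\ob{c}$ is broad over $B$ and $\tp(c_1/B)$ misses $F$. As $\tp(c_1/B)$ contains $\theta(x)$, it implies $\varphi(x,\ob{d})$, as we wanted.

Do this for every formula of $p$ and every coordinate, and then repeat the whole process $\omega$ times over the enlarged parameter sets. We obtain $B \supseteq A$, with $\ob{c}$ broad over $B$, such that each $\tp(c_i/B)$ implies the type of $c_i$ over $B$ and the other coordinates. So in any realization of $\tp(\ob{c}/B)$, the $i$-th coordinate can be replaced by an arbitrary element of $\tp(c_i/B)$ without changing the type. Replacing the coordinates one at a time gives the displayed equality. The last sentence of the theorem follows by Remark~\ref{basics}(2).
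\end{proof}

\section{Topological properties of definable sets in the canonical topology}

In this section we construct the topology $\tau$ and prove the four properties listed in the introduction. We write $\chi(\ob{c}) = c_1 c_2 \cdots c_m$ for the product of the coordinates of a tuple.

Let $\Gamma$ be a $\tau_0$-open type-definable subgroup of $G$ which is contained in a crowded set. Such groups exist by Lemma~\ref{crowded}(1). An \emph{$m$-chart in $\Gamma$} is a box $P \subseteq \Gamma^m$ on which $\chi$ is injective. The infinite group $\Gamma$ is itself a $1$-chart, and by Fact~\ref{dp}(1) there are no $m$-charts for $m > \dpr(G)$. Let $k(\Gamma)$ be the largest $m$ for which there is an $m$-chart in $\Gamma$.

\begin{definition}
Let $k$ be the least value of $k(\Gamma)$, and call $\Gamma$ \emph{good} if $k(\Gamma) = k$. Once a good $\Gamma$ is fixed, a \emph{chart} means a $k$-chart in $\Gamma$. A type-definable set $W \subseteq \Gamma$ is \emph{large} if it contains $\chi(P)$ for some chart $P$.
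\end{definition}

Every $\tau_0$-open type-definable subgroup of a good group is good. We fix a good $\Gamma$, and we name parameters for $\Gamma$ and for a crowded set containing it. Any box contained in a chart is a chart. Translates of a large set by elements of $\Gamma$, on either side, are large, since the translation can be absorbed into the first or last factor of the chart. The inverse of a large set is large, by reversing the order of the factors.

\begin{lem}\label{maximal}
If $\ob{c} \in \Gamma^{k+1}$ is broad over $A$, then $\ob{c}$ is not algebraic over $A\chi(\ob{c})$.
\end{lem}

\begin{proof}
Suppose that $\tp(\ob{c}/A\chi(\ob{c}))$ is finite. Choose $\tau_0$-neighborhoods $O_i$ of the $c_i$ whose product meets this set only in $\ob{c}$. By Lemma~\ref{naming} and Theorem~\ref{box}, there is $B \supseteq A$ such that $P = \tp(\ob{c}/B)$ is a box contained in $\prod_i O_i$. If $\ob{c}' \in P$ and $\chi(\ob{c}') = \chi(\ob{c})$, then $\ob{c}' \in \tp(\ob{c}/A\chi(\ob{c}))$, so $\ob{c}' = \ob{c}$. Since $P$ is a complete type, $\chi$ is injective on all of $P$. Thus $P$ is a $(k+1)$-chart, a contradiction.
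\end{proof}

The maximality of $k$ forces a large set to have room for a piece of any infinite set.

\begin{lem}\label{absorb}
Let $W$ be large.
\begin{enumerate}
\item If $X \subseteq \Gamma$ is infinite and type-definable, then there are a large $W'$ and an infinite type-definable $X' \subseteq X$ such that $W'X' \subseteq W$.
\item If $P$ is any chart, then there are a large $W'$ and a box $P' \subseteq P$ such that $W'\chi(P') \subseteq W$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $P = P_1 \times \cdots \times P_k$ be a chart with $\chi(P) \subseteq W$. Take a small model $M$ over which $P$, $W$ and $X$ are defined and which contains infinitely many points of each $P_i$. Let $q_i$ be a non-realized global type which is finitely satisfiable in $P_i \cap M$. Then $q_i$ is $M$-invariant, and we have the following property:

\medskip

$(\ast)$ If $\ob{d}$ is broad over $B \supseteq M$ and $a$ realizes $q_i$ over $B\ob{d}$, then $(\ob{d},a)$ is broad over $B$.

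\medskip

\noindent Indeed, take a grid in $\tp(\ob{d}/B)$ and infinitely many realizations of $q_i$ over $B$ and this grid. By invariance, their product is a grid in $\tp(\ob{d}a/B)$.

Pick $t \in X \setminus M$. Choose $\ob{c}_1, \ob{c}_2, \ldots \in P$ one coordinate at a time, so that the $i$-th coordinate of $\ob{c}_n$ realizes $q_i$ over $Mt$ and all the coordinates chosen earlier. By $(\ast)$, every concatenation of finitely many $\ob{c}_n$ is broad over $Mt$. Put $z_n = \chi(\ob{c}_n)t^{-1}$ and $B_n = Mz_1 \ldots z_n$.

We claim that $t \notin \acl(B_n)$ for all $n \geq 0$. Suppose that $t \notin \acl(B_{n-1})$. By $(\ast)$, the tuple $(\ob{c}_n, t^{-1}) \in \Gamma^{k+1}$ is broad over $B_{n-1}$, and its product is $z_n$. If $t$ were algebraic over $B_{n-1}z_n$, then so would be $\chi(\ob{c}_n) = z_nt$, and so would be $\ob{c}_n$, because $\chi$ is injective on $P$. This contradicts Lemma~\ref{maximal} and proves the claim.

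So there are infinitely many conjugates $t_1, t_2, \ldots$ of $t$ over $\bigcup_n B_n$. They lie in $X$. Since $z_nt \in W$, we have
\[\chi(\ob{c}_n)t^{-1}t_l = z_nt_l \in W \quad \text{for all $n$ and $l$}.\]
For each $L$, Lemma~\ref{survive} shows that some $\ob{c}_n$ is broad over $Mtt_1 \ldots t_L$. Therefore the set
\[\{(\ob{c},t') \in P \times X : \chi(\ob{c})t^{-1}t' \in W\}\]
is broad. By Theorem~\ref{box} it contains a box $P' \times X'$, and we take $W' = \chi(P')t^{-1}$.

(2) Apply (1) to $W$ and the last factor of $P$, then to the resulting large set and the next-to-last factor, and so on.
\end{proof}

\begin{prop}\label{topology}
The sets $W^{-1}W$ with $W$ large form a basis of neighborhoods of $1$ for a non-discrete group topology $\tau$ on $G$ which refines $\tau_0$. A type-definable subset of $\Gamma$ is large if and only if it has nonempty $\tau$-interior. The topology $\tau$ does not depend on $\Gamma$. It is invariant under automorphisms of $\mc{U}$ and under definable automorphisms of the topological group $(G,\tau_0)$.
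\end{prop}

\begin{proof}
Let $W$ and $Y$ be large. By Lemma~\ref{absorb}(2), there is $g \in \Gamma$ such that $Z = W \cap gY$ is large. Since $Z^{-1}Z \subseteq W^{-1}W \cap Y^{-1}Y$, our sets form a basis for a filter $\mc{N}$. They are symmetric and contain $1$.

Suppose that $\Gamma' \leq \Gamma$ is also good. A chart in $\Gamma'$ is a chart in $\Gamma$. Conversely, by Lemma~\ref{absorb}(2), every large $W$ contains $g\chi(P')$ for some $g$ and some chart $P'$ in $\Gamma'$, and then $\chi(P')^{-1}\chi(P') \subseteq W^{-1}W$. So $\Gamma$ and $\Gamma'$ give the same filter. As the intersection of two good groups is good, $\mc{N}$ does not depend on $\Gamma$. This gives the asserted invariance properties, including invariance under conjugation. It also shows that $\mc{N}$ contains every good subgroup, and hence every $\tau_0$-neighborhood of $1$.

Next we show that every large $W$ contains a left translate of a member of $\mc{N}$. By Lemma~\ref{absorb}(2), we have $W \supseteq W_1W_2$ for some large $W_1$ and $W_2$. Applying the first paragraph to $W_2^{-1}$ and $W_1$ and taking inverses, we find $g$ such that $Z = W_2 \cap W_1^{-1}g$ is large. Then $gZ^{-1}Z \subseteq W_1W_2 \subseteq W$.

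In particular, $W_1 \supseteq g_1V_1$ and $W_2 \supseteq g_2V_2$ for some $V_1, V_2 \in \mc{N}$. With $V = g_2^{-1}V_1g_2 \cap V_2$ and $g = g_1g_2$, we get $gVV \subseteq W$. Then $g \in W$, so $VV \subseteq W^{-1}W$. Thus $\mc{N}$ defines a group topology, and large sets have interior. Conversely, each $W^{-1}W$ contains a translate of $W$, so it is large. Hence type-definable subsets of $\Gamma$ with interior are large, and $\tau$ is not discrete.
\end{proof}

We call $\tau$ the \emph{canonical topology}. Until the end of the section, topological terms refer to $\tau$ and its product topologies, except that ``crowded'' keeps its meaning.

Fix a chart $P^0$ and name its parameters. By Lemma~\ref{absorb}(2) and Theorem~\ref{box}, a type-definable $W \subseteq \Gamma$ is large if and only if there are $g \in \Gamma$ and a grid $S \subseteq P^0$ with $g\chi(S) \subseteq W$. By compactness and Remark~\ref{basics}(1), this criterion has three consequences:
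\begin{enumerate}[({L}1)]
\item a finite union of type-definable sets which are not large is not large;
\item a small directed intersection of large sets is large;
\item in a type-definable family of subsets of $\Gamma$, being large is a type-definable condition on the parameter.
\end{enumerate}

\begin{lem}\label{tau}
The topology $\tau$ is admissible.
\end{lem}

\begin{proof}
For (A1), let $(V_\alpha)$ be a small family of neighborhoods of $1$. Choose type-definable neighborhoods $Z_\alpha \subseteq \Gamma$ of $1$ with $Z_\alpha^{-1}Z_\alpha \subseteq V_\alpha$. Their finite intersections are large, so $Z = \bigcap_\alpha Z_\alpha$ is large by (L2). Finally $Z^{-1}Z \subseteq \bigcap_\alpha V_\alpha$.

For (A2), by Lemma~\ref{crowded}(2) and a translation we may assume that $X \subseteq \Gamma$. The open subgroup $H$ contains a large set. By Lemma~\ref{absorb}(1), there are $w$ and an infinite $X' \subseteq X$ with $wX' \subseteq H$.

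For (A3), let $\ob{c}$ be broad over $A$ and let $V$ be a definable neighborhood of $1$. By compactness there is a definable neighborhood $U$ of $1$ with $U^{-1}U \subseteq V$. Say that $U = U_b$ is defined by $\varphi(x,b)$.

Every finite power of $\tp(\ob{c}/A)$ is broad. So by Remark~\ref{basics}(2), Ramsey's theorem and compactness, there is an $A$-indiscernible sequence $(\ob{c}_jb_j)_{j \in \Q}$ of conjugates of $\ob{c}b$ over $A$ such that every concatenation of finitely many $\ob{c}_j$ is broad over $A$.

Let $\mc{I}$ be the ideal of definable sets whose intersection with $\Gamma$ is not large. Each $U_{b_j}$ is a neighborhood of $1$, so $\{\varphi(x,b_j) : j \in \Q\}$ is wide. Lemma~\ref{alternation} gives an interval $J$, a finite tuple $e$, and a large set $W$, type-definable over $Ae$, such that $W \setminus U_{b_j}$ is not large for any $j \in J$. By Lemma~\ref{survive}, some $\ob{c}_j$ with $j \in J$ is broad over $Ae$. Applying an automorphism over $A$, we may assume that $\ob{c}_jb_j = \ob{c}b$. Put
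\[V' = \{g \in \Gamma : W \cap Wg \text{ is large}\}.\]
This set is type-definable over $Ae$ by (L3), and it is a neighborhood of $1$ because $W$ has interior. If $g \in V'$, then by (L1) the set $W \cap Wg$ is not covered by $W \setminus U$ and $(W \setminus U)g$. So $U \cap Ug \neq \emptyset$, and $g \in U^{-1}U \subseteq V$.
\end{proof}

By (A1), the open type-definable subgroups form a basis at $1$, and a small union of closed sets is closed. Next we produce coordinates on $G$.

\begin{prop}\label{coordinates}
There is a chart $P = P_1 \times \cdots \times P_k$, type-definable over some $A_0$, such that:
\begin{enumerate}
\item $\chi$ is a homeomorphism from $P$ onto an open subset of $G$;
\item no $P_i$ has an isolated point; and
\item if $B \supseteq A_0$ and $t \in P_i \setminus \acl(B)$, then $\tp(t/B)$ is open in $P_i$.
\end{enumerate}
\end{prop}

\begin{proof}
Apply Theorem~\ref{box} to a broad tuple in $P^0$. This gives a chart $P$ which is a complete type over some $A_0$. Every element of $P$ is broad over $A_0$.

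(1) The map $\chi$ is continuous and injective on $P$, so we must show that it is open. Let $\ob{c} \in P$ and let $O_i$ be a neighborhood of $c_i$. By Lemmas~\ref{tau} and \ref{naming}, there is $B \supseteq A_0$ such that $\tp(\ob{c}/B)$ is broad and contained in $\prod_i O_i$. By Theorem~\ref{box}, this type contains a chart. So its image $\tp(\chi(\ob{c})/B)$ has an interior point. As $\tau$ is invariant under automorphisms, all points of that image are interior. Hence $\chi(P \cap \prod_i O_i)$ is a neighborhood of $\chi(\ob{c})$.

(2) In the previous paragraph, $\tp(c_i/B)$ is an infinite subset of $P_i \cap O_i$.

(3) Replace the factor $P_i$ of $P$ by $\tp(t/B)$. The result is a chart, so its image has interior. By (1), $\tp(t/B)$ has an interior point in $P_i$, and by invariance all its points are interior.
\end{proof}

We fix such a $P$ and name $A_0$. The power $P^m$ is a product of $km$ factors, and applying $\chi$ to each block gives a homeomorphism, again written $\chi$, from $P^m$ onto an open subset of $G^m$. For $I \subseteq \{1, \ldots, km\}$, let $P_I$ be the product of the factors indexed by $I$. Part (3) of the next lemma follows the dimension theory of \cite{SW} and \cite{Jvisceral}.

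\begin{lem}\label{types}
Let $\ob{d} \in P_I$.
\begin{enumerate}
\item If $\ob{d}$ is broad over $B$, then $\tp(\ob{d}/B)$ is open in $P_I$.
\item Suppose that $\ob{d}$ is broad over $B$, and that $f$ is a $B$-definable function with $f(\ob{d})$ in a $B$-definable crowded set. Then the restriction of $f$ to $P_I$ is continuous at $\ob{d}$.
\item If no coordinate of $\ob{d}$ is algebraic over $B$ and the other coordinates, then $\ob{d}$ is broad over $B$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By Theorem~\ref{box}, there is $C \supseteq B$ such that $\tp(\ob{d}/B)$ contains the product of the infinite sets $\tp(d_i/C)$. This product is a neighborhood of $\ob{d}$ by Proposition~\ref{coordinates}(3). The same applies to every other realization of the type.

(2) Let $O$ be a neighborhood of $f(\ob{d})$. Lemma~\ref{naming} gives $C \supseteq B$ such that $\ob{d}$ is broad over $C$ and $f$ maps $\tp(\ob{d}/C)$ into $O$. By (1), this type is a neighborhood of $\ob{d}$.

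(3) We use induction on $|I|$, the case $|I| \leq 1$ being clear. Write $\ob{d} = (\ob{d}', t)$ with $t \in P_i$. By induction, $\tp(\ob{d}'/Bt)$ contains a grid $S$. For each $\ob{s} \in S$ we have $t \notin \acl(B\ob{s})$, so $\tp(t/B\ob{s})$ is a neighborhood of $t$ in $P_i$. The intersection $X$ of these countably many sets is still a neighborhood of $t$, so it is infinite by Proposition~\ref{coordinates}(2). Finally $S \times X \subseteq \tp(\ob{d}/B)$.
\end{proof}

We have now assembled everything needed for the main theorem.

\begin{thm}\label{main}
Let $G$ be a group definable in a monster model of a theory of finite dp-rank, and let $\tau_0$ be a definable non-discrete Hausdorff group topology on $G$. The canonical topology $\tau$ is a non-discrete group topology which refines $\tau_0$, and the $\tau$-open type-definable subgroups form a basis at $1$. The following statements hold with respect to $\tau$.
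\begin{enumerate}
\item There are $k \leq \dpr(G)$ and type-definable sets $P_1, \ldots, P_k \subseteq G$ such that multiplication is a homeomorphism from $P_1 \times \cdots \times P_k$ onto an open set. Every infinite relatively definable subset of $P_i$ has nonempty interior in $P_i$.
\item Every definable $X \subseteq G^m$ has nowhere dense boundary.
\item Every definable $f : G^m \to G$ with crowded image is continuous on a dense open set.
\item Every definable $X \subseteq G^m$ is a union of at most $2^{km}$ locally closed sets. Near each of its points, each of these sets is, in a translate of the coordinates from \textup{(1)}, the graph of a continuous map on an open subset of some $P_I$.
\end{enumerate}
\end{thm}

\begin{proof}
The first assertions and (1) are contained in Proposition~\ref{topology}, Lemma~\ref{tau} and Proposition~\ref{coordinates}.

For (2) and (3), let $X$ and $f$ be defined over $A$. For $g \in G^m$, let $O_g$ be the set of tuples in $P^m$ which are broad over $Ag$. It is open by Lemma~\ref{types}(1). It is dense, because by Proposition~\ref{coordinates}(2) every nonempty open subset of $P^m$ contains a box. On $O_g$, the truth value of ``$g\chi(\ob{c}) \in X$'' is locally constant by Lemma~\ref{types}(1), and $\ob{c} \mapsto f(g\chi(\ob{c}))$ is continuous by Lemma~\ref{types}(2). The open sets $g\chi(P^m)$ cover $G^m$. So $\bigcup_g g\chi(O_g)$ is a dense open set which misses the boundary of $X$ and on which $f$ is continuous.

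For (4), first consider a set $Y \subseteq P^m$ which is relatively definable over some $B$. For $I \subseteq \{1, \ldots, km\}$, put
\[Y_I = \{\ob{c} \in Y : \ob{c}_I \text{ is broad over } B \text{ and } \ob{c} \subseteq \acl(B\ob{c}_I)\}.\]
If $\ob{c} \in Y$ and $I$ is minimal with $\ob{c} \subseteq \acl(B\ob{c}_I)$, then $\ob{c} \in Y_I$ by Lemma~\ref{types}(3). So the sets $Y_I$ cover $Y$.

Fix $\ob{c} \in Y_I$ and put $\ob{d} = \ob{c}_I$. The fiber of $Y_I$ over $\ob{d}$ is a small set of tuples $\ob{e}_\alpha$, each algebraic over $B\ob{d}$. Every coordinate $u$ of every $\ob{e}_\alpha$ has a neighborhood containing no other conjugate of $u$ over $B\ob{d}$. Apply Lemma~\ref{naming} to all these neighborhoods in turn. We obtain $C \supseteq B$ such that $\ob{d}$ is broad over $C$ and $\ob{e}_\alpha = f_\alpha(\ob{d})$ for some $C$-definable functions $f_\alpha$.

The type $q = \tp(\ob{d}/C)$ is open in $P_I$. Since $Y_I$ is $B$-invariant, the part of $Y_I$ lying above $q$ is the disjoint union of the graphs of the $f_\alpha$ on $q$. These functions are continuous on $q$ by Lemma~\ref{types}(2), so their graphs are closed above $q$. A small union of closed sets is closed. Hence $Y_I$ is closed above $q$, and it coincides with a single graph near $\ob{c}$. As $\ob{c}$ was arbitrary, $Y_I$ is locally closed and has the required form.

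Now choose an open subgroup $H$ such that $\chi(P^m)$ contains a left coset of $H^m$. Then each left coset of $H^m$ is an open subset of some $g\chi(P^m)$. Applying the above to $Y = \{\ob{c} \in P^m : g\chi(\ob{c}) \in X\}$, we cover the trace of $X$ on that coset by locally closed subsets indexed by the sets $I$. The cosets are open and pairwise disjoint. So for each fixed $I$, the union of these subsets over all cosets is locally closed and has the required form.
\end{proof}

If a definable set contains a coset $aH$ of an open type-definable subgroup, then by compactness it contains $aV$ for some definable $V \supseteq H$. So interiors and boundaries of definable sets can be computed using definable neighborhoods only.

\section{Consequences for ordered Abelian groups and fields of finite dp-rank}

In the first part of this section, $\mc{R} = \langle R; <, +, \ldots\rangle$ is a monster model expanding a densely ordered Abelian group, of finite dp-rank. We take $\tau_0$ to be the order topology, and topological terms refer to $\tau_0$ unless $\tau$ is mentioned. All sufficiently small intervals are crowded by Lemma~\ref{crowded}(1), so Theorem~\ref{main} gives the four statements in the introduction. Its part (2) has a consequence which does not mention $\tau$ at all.

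\begin{cor}\label{coset}
If an interval of $R$ is partitioned into finitely many definable sets, then one of them contains a coset of an infinite type-definable subgroup.
\end{cor}

\begin{proof}
The interval is $\tau$-open, so one of the pieces has nonempty $\tau$-interior.
\end{proof}

The pair $(\tau,k)$ measures exactly how far $\mc{R}$ is from being locally visceral. Below we use the fact that if $X$ is the intersection of a small directed family of definable sets $X_\alpha$, then $X - X = \bigcap_\alpha (X_\alpha - X_\alpha)$, by compactness.

\begin{cor}\label{visceral}
The following are equivalent.
\begin{enumerate}
\item There is an interval in which every infinite definable subset has nonempty interior.
\item $\tau$ is the order topology and $k = 1$.
\end{enumerate}
When these conditions hold, no Cantor-like set and no set which is dense and codense in an interval is definable.
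\end{cor}

\begin{proof}
If $k = 1$, then every infinite type-definable subset of $\Gamma$ is large. So (2) implies (1), for any interval contained in $\Gamma$.

Conversely, assume (1). We may take the interval to be centered at $0$ and to contain $\Gamma$. If $X \subseteq \Gamma$ is infinite and type-definable, then $X - X$ is a small intersection of neighborhoods of $0$, so it is a neighborhood of $0$. Hence $\tau = \tau_0$. Also $X_1 - X_1$ and $X_2 - X_2$ have a nonzero common element for any two such sets, so there are no $2$-charts.

For the last sentence, a set of either kind has a translate which meets the interval from (1) in an infinite set with empty interior.
\end{proof}

Our next result traces dense-codense sets back to subgroups. It needs no bound on the number of germs of the set, in contrast with \cite[Section 2]{DGtop}.

\begin{thm}\label{dense_subgroup}
\begin{enumerate}
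\item If $\mc{R}$ defines a set which is dense and codense in an interval, then $R$ has a type-definable subgroup with empty interior and no isolated points.
\item Suppose that $\mc{R}$ defines no Cantor-like set. Then it defines a set which is dense and codense in an interval if and only if some type-definable subgroup is dense and codense in a nonzero convex subgroup.
\item If $\mc{R}$ is definably complete, then either it is locally o-minimal or it has a subgroup as in \textup{(2)}.
\end{enumerate}
\end{thm}

\begin{proof}
(1) By Theorem~\ref{main}(2), $\tau \neq \tau_0$. So there is a $\tau$-open type-definable subgroup $H$ which is not open, and therefore has empty interior. It has no isolated points, because $\tau$ is non-discrete and refines $\tau_0$.

(2) Suppose that a dense-codense set is definable. Take $H$ as in (1), contained in a crowded closed interval $D$. Write $H$ as the intersection of a small directed family of definable sets $X_\alpha \subseteq D$. Given $\alpha$, there is $\beta$ with $X_\beta - X_\beta \subseteq X_\alpha$. The closure of $X_\beta$ is infinite and has only finitely many isolated points. If it were nowhere dense, then removing those points would leave a Cantor-like set. So $X_\beta$ is dense in some interval, and $X_\alpha$ is dense in a neighborhood of $0$.

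By saturation there is one interval around $0$ in which every $X_\alpha$ is dense, and then $H$ is dense in it too. Choose a nonzero type-definable convex subgroup $\Delta$ inside this interval. Then $H \cap \Delta$ is dense and codense in $\Delta$.

Conversely, suppose that $H = \bigcap_\alpha X_\alpha$ is dense and codense in a nonzero convex subgroup, where the family is again small and directed. If every $X_\alpha$ had interior, then $H = \bigcap_\alpha (X_\alpha - X_\alpha)$ would be a neighborhood of $0$. So some $X_\alpha$ has empty interior, and this set is dense in an interval.

(3) In a definably complete densely ordered Abelian group with strong theory, every nowhere dense definable subset of $R$ is closed and discrete \cite[Corollary 2.13]{DG}. In particular, (2) applies. If no dense-codense set is definable, then the boundary of every definable subset of $R$ is nowhere dense, hence closed and discrete. By definable completeness, $\mc{R}$ is then locally o-minimal.
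\end{proof}

We turn to fields, which need not be ordered and may carry additional structure. We will use two results from the literature.

\begin{fact}[Johnson \cite{J2,J5}; see the summary in {\cite[Section 1.1]{J6}}]\label{johnson}
Let $K$ be an unstable expansion of a field, of finite dp-rank. The sets $X - X$, where $X \subseteq K$ is definable and $\dpr(X) = \dpr(K)$, form a basis at $0$ for a definable non-discrete Hausdorff field topology on $K$.
\end{fact}

\begin{fact}[Dougherty and Miller \cite{DM}]\label{DM}
In a structure with a definable topology, a definable set which is a finite Boolean combination of open sets is a finite Boolean combination of definable open sets.
\end{fact}

\begin{thm}\label{fields}
Let $K$ be an unstable monster model expanding a field, of finite dp-rank $n$. Give $K$ the topology of Fact~\ref{johnson}, and let $X \subseteq K^m$ be definable.
\begin{enumerate}
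\item $X$ has nonempty interior if and only if $\dpr(X) = mn$.
\item The boundary of $X$ has dp-rank less than $mn$.
\item Every definable $f : K^m \to K$ is continuous on a definable open set whose complement has dp-rank less than $mn$.
\item $X$ is a finite Boolean combination of definable open sets.
\end{enumerate}
\end{thm}

\begin{proof}
Let $G = (K,+)$, let $\tau_0$ be Johnson's topology, and let $\tau$ be its canonical refinement. By Proposition~\ref{topology}, multiplication by a nonzero scalar preserves $\tau$. If $V$ is a $\tau$-neighborhood of $0$ and $S \subseteq K$ is countable, then $\bigcap_{s \in S \setminus \{0\}} s^{-1}V$ is a $\tau$-neighborhood of $0$, so it has a nonzero element. This proves:

\medskip

$(\dagger)$ For every such $V$ and $S$, there is $\lambda \neq 0$ with $\lambda S \subseteq V$.

\medskip

Taking $V$ to be a crowded neighborhood and $S$ to be an infinite subset of a discrete definable set, we see that $K$ itself is crowded.

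Next, an ict-pattern of finite depth in $X$ has a countable set of witnesses. So by $(\dagger)$, for any type-definable $O \subseteq K^m$ with nonempty $\tau$-interior, there are $\lambda \neq 0$ and $\ob{a} \in K^m$ such that
\begin{equation}\label{scaling}
\dpr\big((\lambda X + \ob{a}) \cap O\big) = \dpr(X).
\end{equation}
Applying this with $K^m$ in place of $X$ shows that every such $O$ has dp-rank $mn$. In particular, if $W$ is large, then every definable $Y \supseteq W$ has dp-rank $n$. So $W - W$ is a small intersection of $\tau_0$-neighborhoods $Y - Y$ of $0$, and it follows that $\tau = \tau_0$.

We have already proved one direction of (1). For the other, suppose that $\dpr(X) = mn$. By \eqref{scaling}, we may assume that $X \cap \chi(P^m)$ has dp-rank $mn$. Let $X$ be defined over $B$, and choose $\ob{c} \in P^m$ with $\chi(\ob{c}) \in X$ and $\dpr(\ob{c}/B) = mn$. By Fact~\ref{dp}(1), $P^m$ has dp-rank at most $mn$, and deleting any one of its $km$ factors lowers the dp-rank. So no coordinate of $\ob{c}$ is algebraic over $B$ and the others. By Lemma~\ref{types}(3) and (1), $\tp(\ob{c}/B)$ is open in $P^m$. Its image under $\chi$ is an open subset of $X$.

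Since $\tau$ is definable, so are the boundary of $X$ and the interior of the set of points where $f$ is continuous. Thus (2) and (3) follow from (1) and Theorem~\ref{main}(2) and (3), as $K$ is crowded. Finally (4) follows from Theorem~\ref{main}(4) and Fact~\ref{DM}.
\end{proof}

In particular, an ordered field of finite dp-rank can define a dense-codense set only if Johnson's topology differs from the order topology. We have not been able to answer the following questions.

\begin{quest}
Does Theorem~\ref{dense_subgroup}(2) remain true when Cantor-like sets are definable?
\end{quest}

\begin{quest}
In the setting of Theorem~\ref{main}, is the $\tau$-closure of a definable set always definable?
\end{quest}

\section{Examples of canonical topologies and a counterexample of burden 1}

In this section we compute $\tau$ and $k$ in some concrete OAGs, always passing to a monster model. The examples show that:
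\begin{itemize}
\item both sources of pathology in Corollary~\ref{visceral} occur, separately and together;
\item $\tau$ need not be a definable topology;
\item the hypothesis on the image in Theorem~\ref{main}(3) is needed; and
\item finite dp-rank cannot be weakened to finite burden.
\end{itemize}

\begin{example}
The structure $\mc{R}_1 = \langle \R; <, +, \Q\rangle$ has dp-rank $2$ \cite{DG}. Let $Q$ be the interpretation of the predicate in the monster model. By quantifier elimination, every infinite definable set contains the intersection of an interval with a coset of $Q$. So for every infinite type-definable $X$, the set $X - X$ contains $Q \cap (-\epsilon,\epsilon)$ for some $\epsilon > 0$. As in the proof of Corollary~\ref{visceral}, it follows that $k = 1$ and that the sets $Q \cap (-\epsilon,\epsilon)$ form a basis at $0$ for $\tau$.

Similarly, in the dp-minimal group $\langle \Z_{(p)}; <, +\rangle$ we have $k = 1$, and every subgroup $p^nR$ is $\tau$-open. Their intersection is $\tau$-open and, by quantifier elimination, has no infinite definable subset. So $\tau$ is not definable.
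\end{example}

\begin{example}
Let $F$ be a dp-minimal expansion of an ordered field in which every infinite definable subset of $F$ has interior. Give $R = F^2$ the induced structure, which has dp-rank $2$. Suppose that $<$ is a definable dense group ordering of $R$ whose topology is contained in the product topology. Small intervals on the two axes form a $2$-chart, so $k = 2$. By Lemma~\ref{absorb}(2), every large set contains a translate of a product of two infinite type-definable subsets of $F$. Hence $\tau$ is the product topology. Here are two instances.

(a) Take the dp-minimal ordered field $F = \R((t))$ (see \cite{JSW}), and identify $(x,y)$ with $x + t^{1/2}y$. This gives $\mc{R}_2$. The product topology is the order topology, and the Cantor-like set $F \times \{0\}$ is explained by $k = 2$ alone.

(b) Take the real algebraic numbers with a predicate for every externally definable set. This structure $F$ is weakly o-minimal \cite{BP}, and hence dp-minimal. Order $F^2$ by identifying $(x,y)$ with the real number $x + \pi y$; this ordering is externally definable. Now $k = 2$ and $\tau$ is strictly finer than the order topology. The half-parabola $\{(x,x^2) : x > 0\}$ is dense and codense in the positive cone, and it contains no coset of a nonzero subgroup. So the subgroup in Theorem~\ref{dense_subgroup} cannot always be found inside a translate of the given dense set.
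\end{example}

\begin{example}
Let $F$ be a real closed field, and give $R = F^2$ the induced structure and the lexicographic order. The dp-rank is $2$. The subgroup $\{0\} \times F$ is open, and the definable automorphism $(x,y) \mapsto (y,x)$ sends each of its nonzero elements outside it. So this map is nowhere continuous in any non-discrete group topology which refines the order topology. Its image contains the infinite discrete set $F \times \{0\}$, and so it is not crowded.
\end{example}

Finally we show that Corollary~\ref{coset}, and with it Theorem~\ref{main}(2), can fail when the burden is $1$.

\begin{prop}
Let $\mc{R} = \langle R; <, +, S\rangle$ be a monster model of the theory of divisible ordered Abelian groups with a generic unary predicate $S$. Then $\mc{R}$ has burden $1$, and every coset of an infinite type-definable subgroup meets both $S$ and its complement.
\end{prop}

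\begin{proof}
The burden is $1$ by \cite[Theorem 7.3]{Ch}. By \cite[Section 2]{CP}, the definable closure of a set is its $\Q$-span, once a nonzero constant is named. Moreover, the type of $x$ over a definably closed set $A$ is determined by the ordering and the trace of $S$ on $\dcl(Ax)$, and $S$ can be prescribed freely on new points.

Let $H$ be an infinite subgroup and let $a \in R$. Choose a definably closed $A$ which contains $a$ and over which $H$ is type-definable, and pick $x \in H \setminus A$. Consider $y \notin \dcl(Ax)$ in the same cut over $A$ as $x$. The element $a + x + y$ lies in neither $\dcl(Ax)$ nor $\dcl(Ay)$, and these two sets meet only in $A$. So we can choose $y$ such that $S$ on $\dcl(Ay)$ is a copy of $S$ on $\dcl(Ax)$, while the truth value of $S(a+x+y)$ is whichever we please. Then $y \equiv_A x$, so $y \in H$ and $a + x + y \in a + H$.
\end{proof}

\end{document}
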